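\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title[On mean permanental polynomials]
{On the mean permanental polynomial of a unitary invariant random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fyodorov expressed the mean permanental polynomial of a general
Unitary Ensemble as a single integral of an orthogonal polynomial. We
give a short elementary proof. At every fixed vector, the Hermitian
form of the random matrix ${\bf H}$ has the same distribution as that
of the scalar matrix $H_{11}{\bf 1}_N$. One matrix may therefore
replace the other both in a mean permanent and in a mean inverse
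determinant, and the theorem follows by comparing the two identities.
No characters, symmetric functions or Harish-Chandra--Itzykson--Zuber
integrals are used. The same replacement principle proves Fyodorov's
duality for the GUE correlation functions of every order.
\end{abstract}

\maketitle

\section{Introduction}

For an $N\times N$ matrix ${\bf H}=(H_{ij})$ write
\[
\Per{\bf H}=\sum_{\sigma\in S_N}\prod_{i=1}^N H_{i\sigma(i)}
\]
for its permanent, and
\[
p(\mu)=\Per(\mu{\bf 1}_N-{\bf H}),\qquad
d(\mu)=\det(\mu{\bf 1}_N-{\bf H})
\]
for its permanental and characteristic polynomials. Unlike $d$, the
polynomial $p$ depends on the eigenvectors of ${\bf H}$, which makes it
harder to average. Its study for random ${\bf H}$ was begun by
Fyodorov \cite{F}. His conjecture that the roots of $p$ in the Gaussian
Hermitian ensembles follow a semicircle law on the imaginary axis was
recently proved by Feng and Yao \cite{FY}, starting from his two-point
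formulae, and extended to Wigner matrices by Koehler and Leung
\cite{KL}. Our subject is the main theorem of \cite{F}, which gives the
mean of $p(\mu)$ for an arbitrary potential.

Let $dw(x)=e^{-NV(x)}dx$ be a non-zero measure on the real line with
finite moments of all orders. The potential $V$ need only be
measurable, and may take the value $+\infty$, so that ensembles on a
half-line or an interval are included. The associated {\it Unitary
Ensemble} is the probability density proportional to
$e^{-N\Tr V({\bf H})}$ on Hermitian matrices. As in \cite{F}, we work
with its standard spectral description \cite[Chapter 5]{De}:
${\bf H}={\bf U}\Lambda{\bf U}^*$, where ${\bf U}$ is Haar distributed
on $U(N)$, and $\Lambda=\diag(\lambda_1,\ldots,\lambda_N)$ is
independent of ${\bf U}$ with distribution
\begin{equation}\label{jpd}
C_N\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_{i=1}^N dw(\lambda_i).
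\end{equation}
Angular brackets denote expectation, and $\pi_k$ is the monic
polynomial of degree $k$ orthogonal with respect to $dw$ to all
polynomials of lower degree.

\begin{thm}[Fyodorov {\cite[Theorem 1.1]{F}}]\label{thmmean}
For every Unitary Ensemble, every $N\ge1$ and every $\mu\in\mathbb C$,
\begin{equation}\label{mean}
\langle p(\mu)\rangle
=a_N^{-1}\int(\mu-\lambda)^{2N-1}\pi_{N-1}(\lambda)\,dw(\lambda)
=a_N^{-1}\sum_{k=0}^N a_k\mu^k,
\end{equation}
where
\begin{equation}\label{ak}
a_k=(-1)^{k-1}\binom{2N-1}{k}
\int\lambda^{2N-1-k}\pi_{N-1}(\lambda)\,dw(\lambda).
\end{equation}
\end{thm}

{\bf Note.} In the arXiv text of \cite{F} the factor before the
integral in \eqref{ak} appears as $\binom{2N-1}{N}$ for every $k$.
This is a misprint: the proof there normalizes the integral in
\eqref{mean} to be monic in $\mu$, and the binomial theorem then gives
the coefficients stated here.

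\medskip

The proof in \cite{F} represents the permanent by a $2N$-fold contour
integral. The average over ${\bf U}$ becomes a
Harish-Chandra--Itzykson--Zuber integral with a non-Hermitian argument
of rank one, which is evaluated by expansion in Schur functions. The
contour integrals are then carried out, the resulting complete
symmetric functions are resummed, and $\pi_{N-1}$ is identified by
Heine's formula. We know of no other proof in print, but a shorter one
can be assembled from the literature. Frumkin \cite{Fr}, building on
Kostant \cite{Ko}, showed by Schur--Weyl duality that the average of
an immanant over a unitary orbit is a multiple of a Schur polynomial.
That polynomial can in turn be averaged over \eqref{jpd} by a
determinantal formula, see e.g.\ \cite{KM}. Both routes rest on the
representation theory of $U(N)$.

We avoid it by observing that the Hermitian forms of ${\bf H}$ and of
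the {\it scalar} matrix $H_{11}{\bf 1}_N$ have the same distribution at
each fixed vector. With $\langle\cdot\rangle_U$ denoting the average
over ${\bf U}$ at fixed $\Lambda$, this gives at once
\begin{equation}\label{pair}
\langle p(\mu)\rangle_U=\big\langle(\mu-H_{11})^{N}\big\rangle_U,
\qquad
\frac1{d(x)}=\big\langle(x-H_{11})^{-N}\big\rangle_U
\end{equation}
for all $\mu$ and all large $x$. The first identity reduces the problem
to the moments of a single entry. The second supplies these moments,
together with the orthogonality relations that identify $\pi_{N-1}$, so
Heine's formula is not needed either. Beyond the description
\eqref{jpd} of the ensemble, the proof uses one Gaussian integral and
the residues of rational functions.

A different pair of matrices with equally distributed forms yields the
other theorem stated in the introduction of \cite{F}. It concerns the
Gaussian Unitary Ensemble (GUE), for which $V(x)=x^2/2$.

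\begin{thm}[Fyodorov {\cite[Theorem 1.2]{F}}]\label{thmgue}
Let $n\ge1$ and ${\bf M}=\diag(\mu_1,\ldots,\mu_n)$ with
$\mu_k\in\mathbb C$. Then
\begin{equation}\label{dual}
\Big\langle\prod_{k=1}^n p(\mu_k)\Big\rangle_{GUE}
=\int e^{-\frac N2\Tr{\bf q}^2}
\big[\Per({\bf M}-{\bf q})\big]^N\,d{\bf q},
\end{equation}
where $d{\bf q}$ is Lebesgue measure on $n\times n$ Hermitian matrices,
normalized so that $e^{-\frac N2\Tr{\bf q}^2}d{\bf q}$ has mass one.
\end{thm}

Our contribution is the argument; the individual identities along the
way have precedents. The description of the permanent as a coefficient
is classical (see e.g.\ \cite{CDM}) and also underlies the contour
integral of \cite{F}. The first identity in \eqref{pair} can be deduced
from \cite{Fr} and the moment formula \cite[Proposition 5.1]{DGHPZ}.
The second is the Markov--Krein relation for an orbital measure, see
\cite{FF}. Its consequence \eqref{divdiff} below is a form of the
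Hermite--Genocchi formula, and expresses Okounkov's observation that
the density of $H_{11}$ on an orbit is a B-spline
\cite[Section 8]{OV}. The cancellation of denominators against
\eqref{jpd} is taken from \cite{F} and \cite[Section 3]{FS}. Reading
orthogonality from decay at infinity is familiar from the
Riemann--Hilbert approach \cite{De}. Finally, the trace identity used
in Section~\ref{secgue} is the one behind the Hubbard--Stratonovich
proof of \eqref{dual} in \cite{F}. None of these results is assumed in
what follows.

\section{Permanents as coefficients of powers of forms}

We regard ${\bf z}\in\mathbb C^m$ as a column vector, so that
${\bf z}^*{\bf F}{\bf z}=\sum_{i,j}\overline z_iF_{ij}z_j$ for an
$m\times m$ matrix ${\bf F}$, and $|{\bf z}|^2={\bf z}^*{\bf z}$.

\begin{lem}\label{replace}
Let ${\bf A}$ and ${\bf B}$ be random complex $m\times m$ matrices whose
entries have finite moments. Suppose that for each fixed
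${\bf z}\in\mathbb C^m$ the random variables ${\bf z}^*{\bf A}{\bf z}$
and ${\bf z}^*{\bf B}{\bf z}$ have the same distribution. Then
\[
\langle\Per{\bf A}\rangle=\langle\Per{\bf B}\rangle .
\]
If ${\bf A}$ and ${\bf B}$ are moreover Hermitian and positive definite,
then also $\langle1/\det{\bf A}\rangle=\langle1/\det{\bf B}\rangle$.
\end{lem}

\begin{proof}
Consider $({\bf z}^*{\bf F}{\bf z})^m$ as a polynomial in the $z_i$ and
$\overline z_i$. The coefficient of $\overline z_1\cdots\overline z_m$
is $m!\prod_i\sum_jF_{ij}z_j$, so the coefficient of
$\overline z_1\cdots\overline z_m\,z_1\cdots z_m$ is $m!\Per{\bf F}$.
The polynomials $\langle({\bf z}^*{\bf A}{\bf z})^m\rangle$ and
$\langle({\bf z}^*{\bf B}{\bf z})^m\rangle$ agree on $\mathbb C^m$, and
hence have the same coefficients (apply $\partial/\partial z_i$ and
$\partial/\partial\overline z_i$ at the origin). This proves the first
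claim.

For positive definite ${\bf F}$, diagonalization gives the Gaussian
integral
$\int_{\mathbb C^m}e^{-{\bf z}^*{\bf F}{\bf z}}\,d{\bf z}
=\pi^m/\det{\bf F}$.
The second claim follows by integrating the equality
$\langle e^{-{\bf z}^*{\bf A}{\bf z}}\rangle
=\langle e^{-{\bf z}^*{\bf B}{\bf z}}\rangle$ over ${\bf z}$, the
integrands being positive.
\end{proof}

\section{The mean permanental polynomial of a Unitary Ensemble}

Put $R=\max_i|\lambda_i|$. The entries of ${\bf H}$ are bounded in
modulus by $R$, so every polynomial in them is integrable.

\begin{lem}\label{scalar}
For fixed $\Lambda$, the identities \eqref{pair} hold for all
$\mu\in\mathbb C$ and all real $x>R$.
\end{lem}

\begin{proof}
Write a given vector as ${\bf z}=|{\bf z}|\,{\bf W}{\bf e}_1$, with
${\bf W}$ unitary and ${\bf e}_1$ the first coordinate vector. Since
${\bf W}^*{\bf U}$ is again Haar distributed,
${\bf z}^*{\bf H}{\bf z}=|{\bf z}|^2({\bf W}^*{\bf H}{\bf W})_{11}$ has
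the same distribution as $|{\bf z}|^2H_{11}$. Thus
Lemma~\ref{replace} applies to
\[
{\bf A}=\mu{\bf 1}_N-{\bf H},\qquad {\bf B}=(\mu-H_{11}){\bf 1}_N,
\]
and gives the first identity. For $\mu=x>R$ both matrices are positive
definite and $\det{\bf A}=d(x)$ does not depend on ${\bf U}$, which
gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmean}]
Fix $\Lambda$ with distinct entries, as is the case almost surely.
Multiply the second identity in \eqref{pair} by a polynomial $f(x)$ and
compare the coefficients of $1/x$ in the expansions at infinity. We may
expand under the average because $|H_{11}|\le R$. For a rational
function this coefficient is the sum of the residues at its finite
poles, so
\begin{equation}\label{divdiff}
\sum_{i=1}^N\frac{f(\lambda_i)}{\prod_{j\ne i}(\lambda_i-\lambda_j)}
=\frac{\big\langle f^{(N-1)}(H_{11})\big\rangle_U}{(N-1)!}.
\end{equation}

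Now integrate against \eqref{jpd}. Each denominator cancels against the
density, and the $N$ terms contribute equally by symmetry. Hence
\begin{equation}\label{key}
\big\langle f^{(N-1)}(H_{11})\big\rangle
=\int f(\lambda)\,r(\lambda)\,dw(\lambda),
\end{equation}
where
\[
r(\lambda)=N!\,C_N\int\prod_{j=2}^N(\lambda-\lambda_j)
\prod_{2\le j<k\le N}(\lambda_j-\lambda_k)^2\prod_{j=2}^Ndw(\lambda_j)
\]
is a polynomial of degree at most $N-1$ that does not depend on $f$.
The left side of \eqref{key} vanishes whenever $\deg f<N-1$. Therefore
$r$ is a constant multiple of $\pi_{N-1}$.

Finally take $f(\lambda)=(\mu-\lambda)^{2N-1}$. By the first identity
in \eqref{pair}, the left side of \eqref{key} equals
$(-1)^{N-1}\frac{(2N-1)!}{N!}\langle p(\mu)\rangle$. So, for a constant
$c$ independent of $\mu$,
\[
\langle p(\mu)\rangle
=c\int(\mu-\lambda)^{2N-1}\pi_{N-1}(\lambda)\,dw(\lambda)
=c\sum_{k=0}^Na_k\mu^k,
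\]
where the terms of the binomial expansion with $k>N$ vanish by
orthogonality. As $p$ is monic of degree $N$, we have $c\,a_N=1$.
\end{proof}

The Gaussian case, also found in \cite{F}, needs only the first
identity in \eqref{pair}.

\begin{cor}
For the GUE, $\langle p(\mu)\rangle_{GUE}=i^N\pi_N(-i\mu)$.
\end{cor}

\begin{proof}
Here $H_{11}$ is a centred Gaussian variable of variance $1/N$. The
usual integral representation of the monic Hermite polynomial for the
weight $e^{-Nx^2/2}$ reads $\pi_N(x)=\langle(x+iH_{11})^N\rangle$.
Thus $i^N\pi_N(-i\mu)=\langle(\mu-H_{11})^N\rangle$, which is
$\langle p(\mu)\rangle_{GUE}$ by \eqref{pair}.
\end{proof}

\section{Correlation functions in the Gaussian Unitary Ensemble}
\label{secgue}

\begin{proof}[Proof of Theorem \ref{thmgue}]
Let ${\bf q}$ be a random matrix with distribution
$e^{-\frac N2\Tr{\bf q}^2}d{\bf q}$. Identify $\mathbb C^{Nn}$ with the
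space of $N\times n$ matrices ${\bf Z}$, with the entries as
coordinates, and let ${\bf A}$ and ${\bf B}$ be the matrices of the
linear maps
\[
{\bf A}:\ {\bf Z}\mapsto{\bf Z}{\bf M}-{\bf H}{\bf Z},\qquad
{\bf B}:\ {\bf Z}\mapsto{\bf Z}{\bf M}-{\bf Z}{\bf q}.
\]
If the entries of ${\bf Z}$ are listed by columns, ${\bf A}$ is block
diagonal with blocks $\mu_k{\bf 1}_N-{\bf H}$, $k=1,\ldots,n$. If they
are listed by rows, ${\bf B}$ is block diagonal with $N$ blocks
$({\bf M}-{\bf q})^T$. Neither reordering the coordinates nor
transposing changes a permanent, so
\[
\Per{\bf A}=\prod_{k=1}^np(\mu_k),\qquad
\Per{\bf B}=\big[\Per({\bf M}-{\bf q})\big]^N .
\]

At a fixed ${\bf Z}$ the forms of ${\bf A}$ and ${\bf B}$ equal
\[
\Tr({\bf Z}^*{\bf Z}{\bf M})-\Tr({\bf H}\,{\bf Z}{\bf Z}^*)
\quad\text{and}\quad
\Tr({\bf Z}^*{\bf Z}{\bf M})-\Tr({\bf q}\,{\bf Z}^*{\bf Z}).
\]
For the scalar product $\Tr({\bf S}{\bf T})$ on Hermitian matrices,
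${\bf H}$ and ${\bf q}$ are centred Gaussian vectors with variance
$1/N$ in every direction. The two random terms above are therefore
centred real Gaussian variables, with variances
\[
\tfrac1N\Tr\big[({\bf Z}{\bf Z}^*)^2\big]
\quad\text{and}\quad
\tfrac1N\Tr\big[({\bf Z}^*{\bf Z})^2\big].
\]
These coincide by cyclicity of the trace. Lemma~\ref{replace} now gives
$\langle\Per{\bf A}\rangle=\langle\Per{\bf B}\rangle$, which is
\eqref{dual}.
\end{proof}

\end{document}
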